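# A short proof of the subdiagram matching theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadzihasanovic and Kessler gave an algorithm for matching rewritable subdiagrams of pasting diagrams in every dimension. They showed that the problem takes polynomial time for stably frame-acyclic shapes, which include all shapes of dimension at most 3. We give a short proof of these results that uses only the basic laws of pasting. The running times are at least as good as the original ones, and the factorial bounds become singly exponential.

## 1. The theorem

### Definitions

An *oriented graded poset* is a finite graded poset in which the faces of each cell $x$ (the elements it covers) are divided into input faces $\Delta^-x$ and output faces $\Delta^+x$. If $z\in\Delta^\alpha x$, then $x$ is an *$\alpha$-coface* of $z$. We write $\operatorname{cl}$ for downward closure. An *inclusion* is an isomorphism onto a closed subset.

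For a closed set $U$, let $U_k$ and $U_{>k}$ be its cells of dimension $k$ and of dimension greater than $k$. Let $\Delta_k^\alpha U$ be the set of $k$-cells with no $(-\alpha)$-coface in $U$. The boundary $\partial_k^\alpha U$ is the closure of $\Delta_k^\alpha U$ together with the maximal cells of dimension less than $k$. Thus

$$(\partial_k^\alpha U)_k=\Delta_k^\alpha U,\qquad U=\partial_k^\alpha U\cup\operatorname{cl}U_{>k}.\tag{1}$$

Boundaries of a cell are those of its closure, and $\partial_{-1}^\alpha U=\varnothing$. We call $U$ *round* if $\partial_k^-U\cap\partial_k^+U=\partial_{k-1}^-U\cup\partial_{k-1}^+U$ for all $k<\dim U$.

*Molecules* (the regular molecules of [HK23]) are generated from the point by two operations.

- The pasting $X\#_kY$ glues $X$ and $Y$ along $\partial_k^+X\cong\partial_k^-Y$.
- For round $X,Y$ of equal dimension and with matching boundaries, $X\Rightarrow Y$ glues them along their boundaries and adds a greatest cell with input $X$ and output $Y$.

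An *$n$-molecule* is a molecule of dimension $n$. An *atom* is a molecule with a greatest cell. Every other molecule has a *proper splitting* $U=X\#_kY$, meaning that $X,Y\ne U$. A closed set $V\subseteq U$ is a *submolecule*, written $V\sqsubseteq U$, if it is a molecule from which $U$ is obtained by successively pasting on molecules, on either side.

A *diagram* is a molecule with labelled cells. Given diagrams whose shapes $U,V$ are $n$-molecules, with $V$ round, the *subdiagram matching problem* asks for the label-preserving inclusions $V\to U$ whose image is a submolecule.

From now on, $\partial^\alpha$, $\Delta^\alpha$ and $\#$, applied to molecules without a subscript, have subscript $n-1$.

The *flow graph* $\mathcal FU$ has vertex set $U_n$, with an edge $x\to y$ when $\Delta^+x$ meets $\Delta^-y$. A set of vertices is *initial* if it is closed under predecessors. It is *convex* (or path-induced) if no directed path leaves it and returns. For $S\subseteq U_n$ put

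$$A(S)=\partial^-U\cup\operatorname{cl}S,\qquad M(S)=\partial^+A(S).$$

For $V\subseteq U$, let $\mathcal FU/V$ be the graph obtained by contracting $V_n$ to one vertex. We identify its vertices with the *blocks*: $V$ itself and the atoms $\operatorname{cl}x$ for $x\in U_n\setminus V_n$.

Suppose $V\sqsubseteq U$ is round and both have dimension $n\ge1$. Let $\langle V\rangle$ be the atom $\partial^-V\Rightarrow\partial^+V$, and glue $V\Rightarrow\langle V\rangle$ to $U$ along $V$. The output $n$-boundary of the result is written $U[\langle V\rangle/V]$. We say that it is obtained by *merging* $V$.

The *frame dimension* $r$ of a molecule is the largest dimension of a cell below two distinct maximal cells, or $-1$ if there is none. The *frame graph* has the maximal cells of dimension greater than $r$ as vertices, with an edge $x\to y$ when $\Delta_r^+x$ meets $\Delta_r^-y$. A molecule is *frame-acyclic* if all its submolecules have acyclic frame graphs. It is *stably frame-acyclic* if every merge in every submolecule gives a frame-acyclic molecule. Both properties pass to submolecules.

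### Statement

As in [HK23], molecules are stored as lists of faces and cofaces. Let $e_k(U)$ be the number of covering pairs between $U_k$ and $U_{k-1}$.

**Theorem.** *Let $U,V$ be $n$-molecules with $V$ round. Put $u_k=|U_k|$ and $e=\max(1,\max_k e_k(V))$.*

**(a)** *There are at most $u_n$ inclusions $V\to U$. They can be listed in time $O(u_n|V|e)$.*

*Now suppose that $V\subseteq U$.*

**(b)** *For $n\ge1$, we have $V\sqsubseteq U$ if and only if $\mathcal FU/V$ has a topological sort $B^1,\dots,B^m$ that passes the tests*

$$\partial^-B^i\sqsubseteq M(S^{i-1})\quad(1\le i\le m),\qquad\text{where } S^i=B^1_n\cup\dots\cup B^i_n.$$

**(c)** *Whether $V\sqsubseteq U$ can be decided in time $O(\prod_{k\le n}u_k2^{u_k-1})$. For fixed $n$ this problem is in NP.*

**(d)** *The time drops to $O(\prod_{k\le n}2^{u_k-1})$ if $U$ is frame-acyclic, and to $O(|U|)$ if $U$ is stably frame-acyclic.*

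**(e)** *If $n\le2$, then $V\sqsubseteq U$. If $n=3$, then $V\sqsubseteq U$ exactly when $V_n$ is convex, which can be decided in time $O(e_3(U))$. Every molecule of dimension at most 3 is stably frame-acyclic.*

Comparing labels takes time $O(|V|)$ per inclusion. So subdiagram matching is in NP in each dimension, and in P for stably frame-acyclic shapes. In dimension 3 it takes time $O(u_3(e_3(U)+|V|e))$.

### Previous work and what is new

The theorem is due to Hadzihasanovic and Kessler [HK23], building on [S93, H21, HK22]. Their bounds have an extra factor $|V_n|\log e$ in (a), and $u_k!$ in place of $2^{u_k-1}$ in (c) and (d). Since $2^{u-1}\le u!$, the statement above contains theirs. Later accounts of this material are [H24, Chapters 4 and 8], [HK24] and [K25], and the underlying theory of layerings is extended in [C26]. I know of no essentially different proof.

The contribution here is the proof, which replaces each of the four main steps.

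| Step | Known proof | This proof |
|---|---|---|
| Criterion (b) | Construct layerings by induction on layering dimension. Then merge $V$, layer the result and undo the merge, using a series of substitution lemmas. | One application of interchange (Lemma 4) and a gluing step (Lemma 5), with no merging. |
| Matching for $n\le3$ | Analyse horizontal and vertical orders on edges, then apply the whole theory of frame-acyclicity. | A potential function (Lemma 6), with no frame-acyclicity. |
| Frame-acyclic shapes | Nested inductions on submolecules, on a tree of layerings and on transpositions, using an intersection theorem from [S93]. | One induction on two-colourings (Proposition 7). |
| Listing inclusions | Follow a cell through a layering to prove connectedness, then run an isomorphism algorithm on each top cell. | The identity $dd=0$, then propagation from one flag. |

Several ideas are borrowed. Lemma 4 is modelled on the normal form for contexts in [GM09, Proposition 2.1.3]. Lemma 3 appears in [HK23] and is reproved here. The successive merging at the end of §4 adapts an argument of [H21]. The use of chains follows [S04]. Potentials on planar graphs, flag-connectedness and dynamic programming over subsets are classical tools.

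### What is assumed

We use only the following foundational facts [S93; H20, §§1–2; H24, Chapter 3], from which the known proof also starts.

1. If $U$ is a molecule, then $\partial_k^\alpha U$ is a molecule of dimension $\min(k,\dim U)$. For $j<k$ we have $\partial_j^\alpha\partial_k^\beta U=\partial_j^\alpha U$ (*globularity*).

2. Pasting obeys the laws of a strict $\omega$-category, compatibly with the inclusions of the factors. It is associative, with boundaries as units. The input and output $k$-boundaries of $X\#_kY$ are $\partial_k^-X$ and $\partial_k^+Y$. For $j<k$, whenever the left sides are defined,
$$\partial_k^\alpha(X\#_jY)=\partial_k^\alpha X\#_j\partial_k^\alpha Y,$$
$$(X\#_kX')\#_j(Y\#_kY')=(X\#_jY)\#_k(X'\#_jY')\quad(\textit{interchange}).$$

3. The closure of each cell of a molecule is a round atom.

A round molecule has round boundaries, by globularity. It is also *pure*, meaning that all its maximal cells have top dimension, because a maximal $k$-cell lies in both $k$-boundaries. Induction on the construction shows that molecules are connected and that 1-molecules are directed paths.

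The theorem is trivial for $n=0$, so let $n\ge1$.

## 2. Three elementary lemmas

**Lemma 1.** *Any two $\alpha$-cofaces of a $k$-cell $z$ of a molecule $U$ lie in the same connected component of the poset $U_{>k}$.*

*Proof.* This is clear for atoms. Let $U=X\#_jY$ be a proper splitting. By induction we may assume that one coface is in $X$ and the other is in $Y$. Then $z\in X\cap Y=\partial_j^+X=\partial_j^-Y$, so $j\ge k$. If $j=k$, the two cofaces would have opposite signs. Hence $j>k$, and globularity gives $\Delta_k^{-\alpha}(X\cap Y)=\Delta_k^{-\alpha}X$. This set does not contain $z$, so $z$ has an $\alpha$-coface in $X\cap Y$. By induction, that coface is connected to both given ones. ∎

In particular, an $n$-molecule is *non-branching*: each $(n-1)$-cell has at most one coface of each sign.

Identify a set of cells with its formal sum, and put $dx=\Delta^+x-\Delta^-x$. For a molecule $U$ of dimension at most $n$, non-branching gives

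$$dU_n=\Delta^+U-\Delta^-U.\tag{2}$$

Applying (2) to the two boundaries of a cell and using globularity gives $dd=0$.

**Lemma 2.** *A molecule $U$ of dimension at most $n$ is the disjoint union of $\partial^-U$ and the sets $N(x)=\operatorname{cl}x\setminus\partial^-x$ for $x\in U_n$.*

*Proof.* This is clear for atoms. For a proper splitting $U=X\#_kY$, it suffices to show that $U\setminus\partial^-U$ is the disjoint union of $X\setminus\partial^-X$ and $Y\setminus\partial^-Y$. If $k=n-1$, this holds because $\partial^-U=\partial^-X$ and $X\cap Y=\partial^-Y$. If $k<n-1$, it holds because $\partial^-U=\partial^-X\cup\partial^-Y$ and $X\cap Y=\partial^-X\cap\partial^-Y$. ∎

**Lemma 3.** *Let $X,M$ be molecules with $\partial_k^-X\sqsubseteq M$ and $\dim M\le k$. Gluing them along $\partial_k^-X$ gives a molecule $W$ with $X\sqsubseteq W$ and $\partial_k^-W=M$.*

*Proof.* The molecule $M$ is obtained from $\partial_k^-X$ by pasting on molecules $Z$ of dimension at most $k$. We may assume that each pasting has index $j<k$, since the others change nothing. Paste the same molecules onto $X$. This is possible at each stage $X'$, because $X'$ and $\partial_k^-X'$ have the same $j$-boundaries and $\partial_k^-(X'\#_jZ)=\partial_k^-X'\#_jZ$. The same holds for pasting on the left. ∎

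Apply this with $k=n$, $X=(V\Rightarrow\langle V\rangle)$ and $M=U$. It shows that a merge $U[\langle V\rangle/V]$ is a molecule with input boundary $\partial^-U$. Its $n$-cells are those of $U_n\setminus V_n$, with unchanged closures, and one new cell $v$ with $\partial^\alpha v=\partial^\alpha V$. By purity of $V$ and non-branching, its flow graph is $\mathcal FU/V$.

## 3. The criterion: proof of (b)

Let $\dim U\le n$. A *schedule* of $U$ is a list $B^1,\dots,B^m$ of $n$-molecules in $U$ for which there is a decomposition

$$U=\partial^-U\,\#\,W^1\#\cdots\#W^m\qquad\text{with}\qquad W^i_n=B^i_n,\quad\partial^-B^i\sqsubseteq\partial^-W^i.$$

If $\dim U<n$, the empty list is a schedule. If $\dim U=n$, the one-term list $U$ is a schedule.

**Lemma 4.** *For $k<n$, a schedule of $X$ followed by a schedule of $Y$ is a schedule of $X\#_kY$.*

*Proof.* For $k=n-1$ this is associativity. Let $k<n-1$, and let $W^i$ and $Z^j$ be the factors given by the two schedules. By the unit and interchange laws, $X\#_kY$ is the $\#$-composite of the molecules $W^i\#_k\partial^-Y$ followed by the molecules $\partial^+X\#_kZ^j$. These have the same $n$-cells as $W^i$ and $Z^j$. Their input boundaries are $\partial^-W^i\#_k\partial^-Y$ and $\partial^+X\#_k\partial^-Z^j$, which contain $\partial^-W^i$ and $\partial^-Z^j$ as submolecules. ∎

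By induction on its construction, every molecule of dimension at most $n$ has a schedule of atoms. If $V\sqsubseteq U$, start from the one-term schedule of $V$ and apply Lemma 4 to the pastings that build $U$. This gives a schedule of $U$ consisting of $V$ and atoms, that is, of the blocks.

For any schedule, (1) gives $\partial^-U\#W^1\#\cdots\#W^i=A(S^i)$. Hence $\partial^-W^{i+1}=M(S^i)$. A face shared by a cell $y\in S^i$ and an $n$-cell outside $S^i$ lies in $\partial^+A(S^i)$, so it is not an input face of $y$. Hence each $S^i$ is initial.

This proves the "only if" part of (b). Applied to a schedule of atoms, it also shows that **flow graphs of molecules are acyclic**.

For the converse, call $S\subseteq U_n$ *good* if $A(S)$ is a molecule with input boundary $\partial^-U$. Then $M(S)$ is an $(n-1)$-molecule.

**Lemma 5.** *Let $S$ be good. Let $B\subseteq U$ be a round $n$-molecule such that $B_n\cap S=\varnothing$ and $S'=S\cup B_n$ is initial. Then*

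$$B\cap A(S)=\partial^-B\subseteq M(S).$$

*If moreover $\partial^-B\sqsubseteq M(S)$, then $S'$ is good, and both $A(S)$ and $B$ are submolecules of $A(S')$.*

*Proof.* Let $z\in\Delta^-B$. By purity, $z$ has a $-$-coface in $B$, so by non-branching it has none in $A(S)$. Either $z\in\Delta^-U$, or $z$ has a $+$-coface. Such a coface is outside $B$, so it lies in $S$, because $S'$ is initial. In both cases $z\in\Delta^+A(S)$. Since $\partial^-B$ is pure, we get $\partial^-B\subseteq M(S)$.

By Lemma 2 for $B$ and for $A(S)$,

$$B\setminus\partial^-B=\bigcup_{x\in B_n}N(x),\qquad A(S)=\partial^-U\cup\bigcup_{x\in S}N(x).$$

These sets are disjoint by Lemma 2 for $U$. This proves the first claim.

If $\partial^-B\sqsubseteq M(S)$, Lemma 3 now shows that $W=M(S)\cup B$ is a molecule with $B\sqsubseteq W$ and $\partial^-W=M(S)$. Since $W\cap A(S)=M(S)$, we have $A(S')=A(S)\#W$. ∎

The empty set is good and $A(U_n)=U$. So if a topological sort passes all the tests, repeated use of Lemma 5 shows that every block is a submolecule of $U$. This proves (b).

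Lemma 5 also shows that, when the earlier tests have passed, the next test is an instance of the same problem one dimension lower: it concerns a round $(n-1)$-molecule contained in an $(n-1)$-molecule.

*Remark.* In [HK23] the $i$th test uses $\partial^-W^i$ in place of $M(S^{i-1})$, where $W^0=\partial^-U$ and $W^i=\partial^+W^{i-1}\cup B^i$. These sets agree up to and including the first failed test. Indeed, the proof above gives $\partial^+W^{i-1}=M(S^{i-1})$, and $B^i$ meets this set exactly in $\partial^-B^i$.

## 4. Dimension at most three: proof of (e)

**Lemma 6.** *If $V\subseteq U$ are 2-molecules, then $V_2$ is convex in $\mathcal FU$.*

*Proof.* Take a schedule of atoms of $U$. By Lemma 2, it builds $U$ from the path $\partial^-U$ by repeatedly adding a 2-cell $x$ together with the edges and inner vertices of the path $\partial^+x$, all of them new. This has two consequences.

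First, every vertex lies on a directed walk from $\partial_0^-U$ to $\partial_0^+U$.

Second, every integer 1-chain $\zeta$ with $d\zeta=0$ has the form $dc$. Indeed, $\zeta$ has a constant coefficient along the last path added, so subtracting a multiple of $dx$ removes that path. Continuing in this way, we reach a cycle supported on the path $\partial^-U$, which must be zero.

Choose directed walks $p$ from $\partial_0^-U$ to $\partial_0^-V$ and $q$ from $\partial_0^+V$ to $\partial_0^+U$. By the second consequence, there is an integer 2-chain $c^-$ with $\Delta^-U+dc^-=p+\Delta^-V+q$. Put $c^+=c^-+V_2$. By (2), for both signs,

$$\Delta^-U+dc^\alpha=p+\Delta^\alpha V+q\ \ge\ 0.$$

Read off the coefficients of this inequality.

- At a face shared along an edge $x\to y$ of $\mathcal FU$, it gives $c^\alpha(x)\ge c^\alpha(y)$.
- At an input face of a source $x$ of $\mathcal FU$, it gives $c^\alpha(x)\le1$.
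- At an output face of a sink $x$ of $\mathcal FU$, it gives $c^\alpha(x)\ge0$.

Since $\mathcal FU$ is acyclic, each $c^\alpha$ is the indicator function of an initial set. So $V_2$ is a difference of initial sets, and is therefore convex. ∎

Suppose that in dimension $n-1$ every inclusion of a round molecule is a submolecule inclusion. Then every topological sort passes all the tests in (b). So $V\sqsubseteq U$ exactly when $\mathcal FU/V$ is acyclic, that is, when $V_n$ is convex.

The supposition is trivial for $n=1$. Subpaths of a path are convex, so it holds for $n=2$. By Lemma 6 it then holds for $n=3$. For $n=3$, building $\mathcal FU/V$ and testing acyclicity takes time $O(e_3(U))$. This proves the first two assertions of (e).

For the last assertion, note that taking submolecules and merging do not increase dimension. So it suffices to show that a molecule $U$ of dimension at most 3 has an acyclic frame graph. Let $r$ be its frame dimension. If $r=-1$, the graph has no edges. If $r=2$, it is the flow graph.

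Let $r\in\{0,1\}$. For each vertex $x$ of the frame graph, consider the round molecule $B^x=\partial_{r+1}^-x$. A cell of dimension greater than $r$ lies below only one maximal cell. So distinct $B^x$ share no top cell, and all cofaces of a top cell of $B^x$ lie below $x$. It follows that $B^x\subseteq\partial_{r+1}^-U$.

Merge the $B^x$ in $\partial_{r+1}^-U$, one at a time. Each merge leaves the others intact, because they are pure. Each is a submolecule when its turn comes, because $r+1\le2$. The resulting molecule has, for every $x$, a top cell with input faces $\Delta_r^-x$ and output faces $\Delta_r^+x$. Its flow graph is acyclic and contains the frame graph of $U$. This proves (e).

## 5. Frame-acyclic molecules

For $k\ge0$, a *$k$-cut* of $U$ colours each cell of $U_{>k}$ *early* or *late*, subject to two conditions:

- comparable cells have the same colour;
- no $k$-cell is both an output face of a late cell and an input face of an early cell.

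Cuts restrict to closed subsets. A splitting $U=U^0\#_kU^1$ *realises* the cut if $U^0_{>k}$ is early and $U^1_{>k}$ is late. A realisation is unique, because by (1)

$$U^0=\partial_k^-U\cup\operatorname{cl}(\text{early cells}),\qquad U^1=\partial_k^+U\cup\operatorname{cl}(\text{late cells}).$$

**Proposition 7.** *Every cut of a frame-acyclic molecule $U$ is realised.*

*Proof.* We use induction on $|U|$, for all $k$ at once. A cut of an atom is constant, and the unit law realises it. Otherwise, take a proper splitting $U=X\#_jY$ and a $k$-cut $c$. Call the splitting *bad for $c$* if $j=k$, all of $X_{>k}$ is late, and all of $Y_{>k}$ is early.

*Step 1: if the splitting is not bad for $c$, then $c$ is realised.* By induction, the restrictions of $c$ are realised by $X=X^0\#_kX^1$ and $Y=Y^0\#_kY^1$.

If $j\ne k$, interchange gives the realisation

$$U=(X^0\#_jY^0)\#_k(X^1\#_jY^1).$$

For $j>k$ we must check that the right side is defined. Both $\partial_j^+X^0\#_k\partial_j^+X^1$ and $\partial_j^-Y^0\#_k\partial_j^-Y^1$ realise $c$ on $X\cap Y$. By uniqueness, $\partial_j^+X^i=\partial_j^-Y^i$, as required.

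If $j=k$, then $U=X^0\#_k(X^1\#_kY^0)\#_kY^1$. The middle factor is smaller than $U$, because the splitting is not bad. By induction, $c$ is realised on it by some $Z^0\#_kZ^1$. Then $(X^0\#_kZ^0)\#_k(Z^1\#_kY^1)$ realises $c$.

*Step 2: if $X\#_kY$ is bad for $c$, then some other proper splitting is not.* Let $r$ be the frame dimension of $U$. Since $U$ is connected and is not an atom, $r\ge0$. Choose distinct maximal cells $x,y$ above a common $r$-cell $z$.

Divide a topological sort of the frame graph into an early part and a late part, separating $x$ from $y$. Give each cell of $U_{>r}$ the colour of the unique maximal cell above it. This colouring $c'$ is an $r$-cut. Indeed, suppose that an $r$-cell has a $+$-coface below a maximal cell $a$ and a $-$-coface below a different maximal cell $b$. By Lemma 1, all its $+$-cofaces lie below $a$ and all its $-$-cofaces lie below $b$. So it belongs to $\Delta_r^+a\cap\Delta_r^-b$, and $a$ precedes $b$ in the sort.

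If $r\ne k$, Step 1 realises $c'$. This gives a proper splitting of index $r$, which is not bad for $c$.

If $r=k$, then $x$ and $y$ lie in the same factor. Otherwise $z\in\partial_k^+X=\partial_k^-Y$ would be an output face of a cell of $X$ and an input face of a cell of $Y$, which the cut $c$ forbids. By symmetry, suppose that both lie in $X$. By induction, $c'$ is realised on $X$ by some $X'\#_kX''$, and each factor contains one of $x,y$. The splitting $U=X'\#_k(X''\#_kY)$ is proper. It is not bad for $c$, because its second factor contains a cell that is late for $c$. ∎

A stably frame-acyclic molecule is frame-acyclic. Indeed, the closure of a top cell is a submolecule, by (b) applied to a schedule of atoms, and merging it only renames that cell.

Return to $V\subseteq U$ as in the theorem. A *past* of $V$ is a set $S\subseteq U_n\setminus V_n$ such that both $S$ and $S\cup V_n$ are initial.

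**Corollary 8.** *Let $U$ be frame-acyclic.*

1. *Every past $S$ is good, and $\partial^-V\subseteq M(S)\sqsubseteq U$.*
2. *$V\sqsubseteq U$ if and only if $\partial^-V\sqsubseteq M(S)$ for some past $S$.*
3. *If $U$ is stably frame-acyclic and $V\sqsubseteq U$, then $\partial^-V\sqsubseteq M(S)$ for every past $S$.*

*Proof.* An initial set $S$ is the early part of an $(n-1)$-cut. By Proposition 7 it is good and $A(S)\sqsubseteq U$. Also $M(S)\sqsubseteq A(S)$ by the unit law. Parts 1 and 2 now follow from Lemma 5 and (b).

For part 3, the merge $U[\langle V\rangle/V]$ is frame-acyclic, and $S$ and $S\cup\{v\}$ are initial in its flow graph. Two applications of Proposition 7 write it as $A(S)\#W\#Z$ with $W_n=\{v\}$. Here $A(S)$ is the same set as before the merge. A schedule of atoms of $W$ consists of $\operatorname{cl}v$ alone, so $\partial^-V=\partial^-v\sqsubseteq\partial^-W=M(S)$. ∎

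## 6. The algorithms

### Deciding whether $V\sqsubseteq U$: proof of (c) and (d)

In dimension 0, accept. In positive dimension, let $m\le u_n$ be the number of blocks.

- *General case.* Mark $\varnothing$, and run through the sets $S$ of top cells of unions of blocks, in order of size. For each marked $S$ and each further block $B$ with $S\cup B_n$ initial, test $\partial^-B\sqsubseteq M(S)$ recursively. If the test succeeds, mark $S\cup B_n$. Accept if $U_n$ gets marked. This is correct by (b) and Lemma 5, and makes at most $m2^{m-1}$ recursive calls.
- *Frame-acyclic case.* Test $\partial^-V\sqsubseteq M(S)$ for each of the at most $2^{m-1}$ pasts. Accept if one test succeeds.
- *Stably frame-acyclic case.* Sort $\mathcal FU/V$ topologically, and reject if this is impossible. Otherwise, test the single past formed by the blocks before $V$.

The last two procedures are correct by Corollary 8, which also shows that $M(S)$ inherits the acyclicity hypothesis.

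At level $k$ of the recursion, we pass an instance $V'\subseteq U'$ as its two sets of $k$-cells. By globularity, $\Delta_{k-1}^-U'=\Delta_{k-1}^-U$, and these sets can all be computed at the start in time $O(|U|)$. By (2), the top cells of $M(S)$ are $\Delta_{k-1}^-U+dS$, and those of $\partial^-_{k-1}B$ form the negative part of $dB_k$. By non-branching, $e_k(U')\le2u_{k-1}$. So building the flow graph, examining a set $S$, or preparing a call takes time $O(u_{k-1})$.

The running time therefore satisfies

$$T_0=O(1),\qquad T_k\le b_k\bigl(T_{k-1}+O(u_{k-1})\bigr),$$

where $b_k$ is $u_k2^{u_k-1}$, $2^{u_k-1}$ or $1$ in the three cases. In the last case, $T_n=O(|U|)$. In the first two, $b_j\ge u_j\ge2$ for $j<n$. Hence $T_k/(b_0\cdots b_k)$ grows by $O(2^{-k})$ at step $k$, and $T_n=O(b_0\cdots b_n)$.

Finally, a certificate for $V\sqsubseteq U$ consists of a topological sort as in (b) and certificates for its at most $u_n$ tests. For fixed $n$, it has polynomial size and can be checked in polynomial time. This proves (c) and (d).

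### Listing the inclusions: proof of (a)

A *flag* of an $n$-molecule is a chain $x_0<\dots<x_n$ of cells.

**Lemma 9.** *If $V$ is a round $n$-molecule, then $\mathcal FV$ is connected. Moreover, any two flags of $V$ are joined by a sequence of flags that changes one cell at a time.*

*Proof.* Both claims are clear for paths. Let $n\ge2$ and use induction.

For a component $C$ of $\mathcal FV$, non-branching gives $dC=C^+-C^-$ with $C^\alpha\subseteq\Delta^\alpha V$. The sets $C^-$ of different components are disjoint. Each is nonempty, because $C$ has a source.

Since $dd=0$, the chain $dC^-=dC^+$ is supported in $\partial^-V\cap\partial^+V=\partial_{n-2}^-V\cup\partial_{n-2}^+V$. It therefore vanishes at each $(n-2)$-cell that has cofaces of both signs in $V$. So no edge of the flow graph of $\partial^-V$ joins $C^-$ to its complement. That graph is connected by induction. Hence $C^-=\Delta^-V$, and there is only one component.

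The flags ending at an $n$-cell $x$ extend flags of $\partial^-x$ or of $\partial^+x$. Each of these two families is connected by induction. They are joined to each other, because a flag of $\partial_{n-2}^-x$ extends to both. If $x\to y$, then a flag through a shared face can end at either $x$ or $y$. Connectedness of $\mathcal FV$ finishes the proof. ∎

Every $n$-cell $x$ of a molecule has a *first flag*: $x_0$ is the point $\partial_0^-x$, and $x_k$ is the coface of $x_{k-1}$ in $\partial_k^-x$. This coface exists by purity. It has sign $-$, so it is unique by non-branching. Inclusions preserve first flags.

Fix $y_0\in V_n$. By Lemma 9 we can list the cells of $V$, starting with the first flag of $y_0$, so that each later cell $y$ is preceded by a face $z$ (if $\dim y>0$) and by a coface $w$ (if $\dim y<n$). A search of the Hasse diagram finds such a list in linear time.

Let $f\colon V\to U$ be an inclusion, and suppose that $z\in\Delta^\beta y$ and $y\in\Delta^\alpha w$. By non-branching in the $\alpha$-boundary of $f(w)$, the cell $f(y)$ is the only $\beta$-coface of $f(z)$ in $\Delta^\alpha f(w)$. If $\dim y=n$, it is the only $\beta$-coface of $f(z)$ in $U$. If $\dim y=0$, it is the only $\alpha$-face of $f(w)$. So $f(y_0)$ determines $f$, and there are at most $u_n$ inclusions.

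For each $x\in U_n$, try $f(y_0)=x$ as follows.

1. Compute the first flag of $x$, using the fact that $\Delta_{k-1}^-x$ is the negative part of $d\Delta_k^-x$.
2. Compute $f$ along the list.
3. Check that $f$ is injective and maps each $\Delta^\alpha y$ onto $\Delta^\alpha f(y)$.

If the inclusion exists, step 1 handles $O(e)$ covering pairs per dimension, and step 2 scans $O(e)$ covering pairs per cell. All three steps then take time $O(|V|e)$, even when sets are compared by brute force. Abandon $x$ if a step fails or this time is exceeded. The total time is $O(u_n|V|e)$. This proves (a) and completes the proof of the theorem. ∎
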